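\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The pentagon identity in the HOMFLY-PT skein by counting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multicover disk crossing formula of Nakamura and Hu, that is, of the pentagon identity in the HOMFLY-PT skein of a punctured torus. Moving a disk partition function through $n$ parallel strands produces a polynomial of degree at most $n$ whose top coefficient is a Dehn twist. Used once for each of the two crossing curves, this fact determines the commutator of their partition functions. We also derive the basic properties of Nakamura's BPS partition functions.
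\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the identity that describes how two skein valued disk partition functions pass through each other. Section \ref{ssec:background} reviews its origin and its known proofs. Section \ref{ssec:results} contains the statements and the idea of our proof.

\subsection{Background and motivation}\label{ssec:background}
Ekholm and Shende \cite{es19} count holomorphic curves with Lagrangian boundary by the classes of their boundaries in the HOMFLY-PT skein. An embedded disk, together with its multiple covers, contributes a universal power series in the skein of a solid torus \cite{es20}. Nakamura \cite{nak24} placed this series in a family of BPS partition functions and proved a formula for the change that occurs when the boundaries of two disks cross. The formula lifts the pentagon identity for the quantum dilogarithm \cite{fk94}. Weaker forms were found by Hu, Schrader, and Zaslow \cite{hsz23}, who conjectured the full statement, and by Scharitzer and Shende \cite{ss23}.

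We know of three proofs of the full statement. Nakamura checks by a diagram calculation that both sides solve the same relative recursion relation. He then shows that the solution is unique by inverting the operator $P-\bigcirc$, where $P$ encircles a handle by a meridian and $\bigcirc$ is the unknot. This step draws on the eigenvalues of $P$ on the idempotents of the Hecke algebra \cite{am98}, on Blanchet's basis of that algebra \cite{bla00}, and on the freeness of the skein of a handlebody \cite{prz92}. The independent proof of Hu \cite{hu24} passes to an equation in a genus two handlebody and applies a lemma of \cite{hsz23} on the kernel of $P-\bigcirc$. Ekholm, Longhi, Park, and Shende \cite{elps25} deduce the formula from a wall-crossing theorem for holomorphic curve counts.

\subsection{Main results}\label{ssec:results}
Write $\{k\}=s^k-s^{-k}$ and $z=\{1\}$. For $g\in\Z$ and $l\geq0$, the BPS partition functions of \cite{nak24} are
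\begin{equation}\label{eq:bps}
\Psi^{\pm(g,l)}(t)=\exp\Big(\pm\sum_{k\geq1}\frac{t^k}{k}\,\{k\}^{2g+l-2}\,P_k^{\otimes l}\Big).
\end{equation}
The elements $P_k$, $C_n$, $\overline C_n$, $W_\lambda$ of the skein of the solid torus and the unknot evaluation $\cU$ are recalled in Section \ref{sec:skein}. We write $\lambda'$ for the conjugate of a partition $\lambda$, and $\ct(\square)$ and $h(\square)$ for the content and the hook length of a box. We prove both theorems stated in the introduction of \cite{nak24}.

\begin{thm}\label{thm:bps}
The series \eqref{eq:bps} have the following properties.
\begin{itemize}
\item[(a)] $\Psi^{-(g,l)}(t)\,\Psi^{(g,l)}(t)=1$.
\item[(b)] For $l\geq1$,
\[(1^{\otimes l-1}\otimes\cU)\big(\Psi^{\pm(g,l)}(t)\big)=\Psi^{\pm(g,l-1)}(at)\,\Psi^{\mp(g,l-1)}(a^{-1}t).\]
\item[(c)] For $l_1,l_2\geq1$ and signs $\epsilon_1,\epsilon_2$,
\begin{multline*}
\Big(\sum_\lambda 1^{\otimes l_1-1}\otimes W_\lambda^*\otimes W_\lambda^*\otimes1^{\otimes l_2-1}\Big)\big(\Psi^{\epsilon_1(g_1,l_1)}(t_1)\otimes\Psi^{\epsilon_2(g_2,l_2)}(t_2)\big)\\
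=\Psi^{\epsilon_1\epsilon_2(g_1+g_2,\,l_1+l_2-2)}(t_1t_2),
\end{multline*}
and for $l\geq2$,
\[\Big(\sum_{n\geq0}1^{\otimes l-2}\otimes W_{(n)}^*\otimes W_{(n)}^*\Big)\big(\Psi^{\pm(g,l)}(t)\big)=\Psi^{\pm(g+1,l-2)}(t).\]
\item[(d)] $\displaystyle\Psi^{\pm(0,1)}(t)=\sum_\lambda(\pm t)^{|\lambda|}\,W_\lambda\prod_{\square\in\lambda}\frac{s^{\pm\ct(\square)}}{\{h(\square)\}}$.
\item[(e)] $\displaystyle\Psi^{(0,2)}(t)=\sum_\lambda t^{|\lambda|}\,W_\lambda\otimes W_\lambda$ and $\displaystyle\Psi^{-(0,2)}(t)=\sum_\lambda(-t)^{|\lambda|}\,W_\lambda\otimes W_{\lambda'}$.
\item[(f)] $\displaystyle\Psi^{(1,1)}(t)=1+z\sum_{n\geq1}C_nt^n$ and $\displaystyle\Psi^{-(1,1)}(t)=1-z\sum_{n\geq1}\overline C_nt^n$.
\end{itemize}
\end{thm}

The second theorem is our main concern. It is convenient to absorb a sign into the disk partition function and to work, as in \cite{hsz23,hu24}, with
\begin{equation}\label{eq:Q}
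Q(t)=\sum_{n\geq0}Q_nt^n:=\Psi^{-(0,1)}(-t)=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}t^k}{k\,\{k\}}\,P_k\Big).
\end{equation}
We write $Q_\gamma(t)$ for a curve $\gamma$ decorated by $Q(t)$. In a product, the left factor lies on top.

\begin{thm}[multicover disk crossing]\label{thm:pentagon}
Let $x$ and $y$ be oriented simple closed curves in an oriented surface $\Sigma$ which meet transversally in a single point, where the directions of $x$ and $y$ form a positive basis. Let $w$ be the curve obtained by the oriented smoothing of this point. Then, in $\cS(\Sigma)[[u,v]]$,
\begin{equation}\label{eq:pentagon}
Q_x(u)\,Q_y(v)=Q_y(v)\,Q_w(uv)\,Q_x(u).
\end{equation}
\end{thm}

When $\Sigma$ is a torus with a disk removed, this is \cite[Theorems 1.2 and 5.1]{nak24}. Remark \ref{rmk:dictionary} translates between the two notations.

The proof runs as follows. When $Q_\gamma(t)$ is moved through one strand, the strand either stays as it is or makes one turn along $\gamma$ and acquires a factor $t$. Moving $Q_\gamma(t)$ through $n$ strands therefore costs at most $t^n$, and the term in which every strand turns is a Dehn twist. Since $Q_n$ consists of $n$ strands, the monomials $u^iv^j$ in the commutator $Q_y(v)^{-1}Q_x(u)Q_y(v)Q_x(u)^{-1}$ satisfy both $j\leq i$ and $i\leq j$. Only the Dehn twist terms remain, and they add up to $Q_w(uv)$.

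Thus the commutator is computed directly. No uniqueness statement is required, and so neither the operator $P-\bigcirc$ nor any structure theorem for $\cS(\Sigma)$ appears. The one result quoted in the proof of \eqref{eq:pentagon} is Morton's relation \eqref{eq:morton} for a single arc in an annulus, which is also the starting point in \cite{nak24}.

\begin{rmk}
The idea of bracketing such a commutator in two ways to obtain opposite degree bounds belongs to Garsia and Mellit \cite[Section 2]{gm19}. They used it to prove a five-term relation for operators on symmetric functions, with bounds that come from the theory of Macdonald polynomials. Their relation can be recovered from the skein identity \cite{hu24}, and we do not use it. Our contribution is the observation that in the skein both bounds, and the top coefficient, have the elementary topological explanation above (Proposition \ref{prop:strands}). The one-strand case is known, see \cite[Section 4.3]{nak24} and \cite[Lemma 5.5]{hsz23}. Morton \cite{mor02a} already applied his relation to several parallel strands in his work on Murphy operators.

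We claim no new ideas for Theorem \ref{thm:bps}. Parts (a) and (b) are checked as in \cite{nak24}, and (c)--(e) are read off from classical identities for symmetric functions. For (f), which appears in \cite{mm08}, we reproduce a calculation of Morton \cite{mor02b}.
\end{rmk}

\subsection{Overview}
Section \ref{sec:skein} fixes conventions. In Section \ref{sec:recursion} we move a disk partition function through one strand and then through several. Theorem \ref{thm:bps} is proved in Section \ref{sec:bps} and Theorem \ref{thm:pentagon} in Section \ref{sec:crossing}. The latter proof does not depend on Section \ref{sec:bps}.

\section{The HOMFLY-PT skein}\label{sec:skein}

Our ground ring $\Lambda$ is $\Q[a^{\pm1},s^{\pm1}]$ with all $\{k\}$, $k\geq1$, inverted. The ring used in \cite{nak24} is a further localization, so all identities below hold there as well.

\subsection{The skein of a surface}
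For an oriented surface $\Sigma$, let $\cS(\Sigma)$ be the $\Lambda$-module spanned by isotopy classes of framed oriented links in $\Sigma\times[0,1]$, subject to three local relations: $L_+-L_-=zL_0$, a positive curl equals $a$, and a trivial unknot equals $(a-a^{-1})/z$. Diagrams carry the blackboard framing. A crossing is positive if the directions of the upper and the lower strand, in this order, form a positive basis. Placing $X$ above $Y$ defines a product $XY$ on $\cS(\Sigma)$.

\subsection{The skein $\cC$ of the solid torus}
Let $N=[0,1]\times\R/\Z$ be the annulus with coordinates $(r,\theta)$ and orientation $dr\wedge d\theta$. Its core is oriented by increasing $\theta$. The algebra $\cC=\cS(N)$ is commutative, because stacked links can be moved side by side. Let $\cC_n\subset\cC$ be the span of the closed $n$-braids running in the direction of the core. Then $\cC_m\cC_n\subset\cC_{m+n}$.

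Let $A_{i,j}\in\cC_{i+j+1}$ be the closure of $\sigma_{i+j}^{-1}\cdots\sigma_{i+1}^{-1}\sigma_i\cdots\sigma_1$, and set
\begin{equation}\label{eq:P}
C_n=A_{n-1,0},\qquad \overline C_n=A_{0,n-1},\qquad P_n=\frac{z}{\{n\}}\sum_{i+j=n-1}A_{i,j}.
\end{equation}
In particular, the coefficient $Q_n$ in \eqref{eq:Q} lies in $\cC_n$.

Given an oriented simple closed curve $\gamma\subset\Sigma$, we identify a neighbourhood of $\gamma$ with $N$, matching the orientations of the surfaces and of the curves. This gives an algebra homomorphism $\cC\to\cS(\Sigma)$, $X\mapsto X_\gamma$, which depends only on the isotopy class of $\gamma$. For a circle in the plane it is the unknot evaluation $\cU\colon\cC\to\cS(\R^2)=\Lambda$.

The following facts are used only in Section \ref{sec:bps} and Remark \ref{rmk:dictionary}. Let $W_\lambda\in\cC_{|\lambda|}$ be the closure of the idempotent of \cite{am98} indexed by $\lambda$. There is an algebra isomorphism from the ring of symmetric functions over $\Lambda$ to $\bigoplus_n\cC_n$ which sends the Schur function $s_\lambda$ to $W_\lambda$ \cite{luk05} and the power sum $p_n$ to $P_n$ \cite{ais96,mor02b}. We denote the basis dual to $W_\lambda$ by $W_\lambda^*$.

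\subsection{The annulus with two boundary points}
Let $e\subset N$ be the arc $\theta=0$, oriented from $r=0$ to $r=1$ and placed at height $\frac12$. Let $\cA$ be the skein of framed tangles in $N\times[0,1]$ with the same endpoints as $e$. Stacking makes $\cA$ a $\cC$-bimodule.

Let $\tau(r,\theta)=(r,\theta+\varphi(r))$ be the Dehn twist of $N$, where $\varphi$ increases from $0$ to $1$ and is constant near $r=0$ and $r=1$. The arc $c^k=\tau^k(e)$ makes $k$ turns in the direction of the core, and we put $c=c^1$. Morton \cite[Theorem 4.2]{mor02a} proved that
\begin{equation}\label{eq:morton}
e\,P_k-P_k\,e=\{k\}\,c^k\qquad\text{in }\cA,\quad k\geq1.
\end{equation}
(His $P_k$ equals the braid sum \eqref{eq:P} by \cite[Theorem 3]{mor02b}.) For $k=1$ this is the relation $L_+-L_-=zL_0$.

\section{Relative recursion relations}\label{sec:recursion}

\subsection{One strand}
Let $e'$ be $e$ with the opposite orientation and let $c'=\tau^{-1}(e')$. Thus $c'$ runs from $r=1$ to $r=0$ and makes one turn in the direction of the core.

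\begin{lem}\label{lem:one}
In the skeins of $N\times[0,1]$ with the endpoints of $e$ and of $e'$, respectively,
\[
e\,Q(t)=Q(t)\,(e+tc)\qquad\text{and}\qquad Q(t)\,e'=(e'+tc')\,Q(t).
\]
\end{lem}

\begin{proof}
Consider the operators $\alpha_k(X)=P_kX$, $\beta_k(X)=XP_k$, and $T=\tau\times\id$ on $\cA$. They commute with each other, because $\cC$ is commutative and $\tau\times\id$ fixes every closed link up to isotopy. By \eqref{eq:morton}, $\beta_k$ and $\alpha_k+\{k\}T^k$ agree on $e$. As the operators commute, we may substitute one for the other in any polynomial that is applied to $e$. Hence
\[
e\,Q(t)=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}t^k}{k\,\{k\}}\,\alpha_k\Big)\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}t^k}{k}\,T^k\Big)e=Q(t)\,\big((1+tT)e\big),
\]
which is the first identity.

Now rotate the solid torus $N\times[0,1]$ by $\pi$ about its core. On diagrams, this reflects $N$ in the core and exchanges over and under, so it respects the skein relations and reverses the order of stacking. It takes $e$ to $e'$ and $c$ to $c'$. It fixes every element of $\cC$, since the rotation is isotopic to the identity. It therefore turns the first identity into the second.
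\end{proof}

\subsection{Several strands}

\begin{prop}\label{prop:strands}
Let $x,y,w$ be as in Theorem \ref{thm:pentagon}, and let $X\in\cC_n$. Then
\[
Q_y(t)^{-1}\,X_x\,Q_y(t)\qquad\text{and}\qquad Q_x(t)\,X_y\,Q_x(t)^{-1}
\]
are polynomials in $t$ of degree at most $n$. The coefficient of $t^n$ in the first one is $X_w$.
\end{prop}

\begin{proof}
The case $n=0$ is trivial, and by linearity we may assume that $X$ is a closed $n$-braid. Identify a thin neighbourhood of $y$ with $N$ so that $x\cap N=e$, and slide the crossings of $X_x$ out of $N$. The link $X_x$ then meets $N\times[0,1]$ in $n$ parallel copies of $e$. By a vertical isotopy, put the $j$-th copy at the middle height of the layer
\[
N_j=N\times\Big[\frac{j-1}{n},\frac jn\Big],\qquad j=1,\dots,n.
\]
Each layer now meets the link in a single arc $e$, up to a shift of $\theta$.

In the product $X_xQ_y(t)$, we may take the decorated curve $y$ to lie in $N_1$ below the first arc. Lemma \ref{lem:one}, applied inside $N_1$, moves it above this arc and replaces the arc by $e+tc$. An isotopy then lifts it into $N_2$, below the second arc, and we repeat. For $n=2$, listing the contents of $N\times[0,1]$ from top to bottom, the calculation reads
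\[
\begin{bmatrix}e\\ e\\ Q(t)\end{bmatrix}
=\begin{bmatrix}e\\ Q(t)\\ e+tc\end{bmatrix}
=\begin{bmatrix}Q(t)\\ e+tc\\ e+tc\end{bmatrix}.
\]
After $n$ steps the decorated curve is on top, and we have
\[
X_x\,Q_y(t)=Q_y(t)\sum_{J\subset\{1,\dots,n\}}t^{|J|}L_J,
\]
where $L_J$ is the link obtained from $X_x$ by replacing $e$ with $c=\tau(e)$ in the layers $N_j$ with $j\in J$. This gives the first degree bound.

The coefficient of $t^n$ is the link in which $\tau$ has been applied in every layer. Extending $\tau$ by the identity to $\Sigma$, this framed link is $(\tau\times\id)(X_x)=X_{\tau(x)}$. The curve $\tau(x)$ follows $x$ up to the intersection point, runs once along $y$, and continues along $x$. It is therefore isotopic to $w$.

For the second bound, identify a neighbourhood of $x$ with $N$. The curve $y$ crosses it along $e'$. Put the $n$ arcs of $X_y$ into separate layers as before, and move $Q_x(t)$ from the top to the bottom with the second identity of Lemma \ref{lem:one}. Each arc is replaced by $e'+tc'$, so $Q_x(t)X_y=R(t)\,Q_x(t)$ for a polynomial $R(t)$ of degree at most $n$.
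\end{proof}

\section{The BPS partition functions}\label{sec:bps}

Here we prove Theorem \ref{thm:bps}. Part (a) is immediate from \eqref{eq:bps}.

\subsection{Evaluation on the unknot}
As a diagram in the plane, $A_{i,j}$ is an unknot of writhe $i-j$. Hence
\[
\cU(P_k)=\frac{a-a^{-1}}{\{k\}}\sum_{i+j=k-1}a^{i-j}=\frac{a^k-a^{-k}}{\{k\}}.
\]
Since $\cU$ is an algebra homomorphism, we may substitute this into the exponent of \eqref{eq:bps}, which gives (b).

\subsection{The case $(g,l)=(1,1)$}
Let $C(t)=1+z\sum_{n\geq1}C_nt^n$ and $\overline C(t)=1-z\sum_{n\geq1}\overline C_nt^n$. Fix $n\geq1$ and write $B_i=A_{i,n-1-i}$, so that $B_{n-1}=C_n$ and $B_0=\overline C_n$. The skein relation at the crossing $\sigma_i$ reads $B_i-B_{i-1}=z\,C_i\overline C_{n-i}$ for $1\leq i<n$. The coefficients of $t^n$ in $C(t)\overline C(t)$ and in $tC'(t)\overline C(t)$ are therefore
\begin{gather*}
zB_{n-1}-zB_0-z\sum_{i=1}^{n-1}(B_i-B_{i-1})=0,\\
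nzB_{n-1}-z\sum_{i=1}^{n-1}i\,(B_i-B_{i-1})=z\sum_{i=0}^{n-1}B_i=\{n\}P_n,
\end{gather*}
respectively. So $\overline C(t)=C(t)^{-1}$ and $t\frac{d}{dt}\log C(t)=\sum_n\{n\}P_nt^n$, which is (f).

\subsection{The annulus and the disk}
Part (e) is the pair of Cauchy identities \cite[I.4]{mac95}
\[
\exp\Big(\sum_k\frac{t^k}{k}\,p_k\otimes p_k\Big)=\sum_\lambda t^{|\lambda|}s_\lambda\otimes s_\lambda,\qquad
\exp\Big(-\sum_k\frac{t^k}{k}\,p_k\otimes p_k\Big)=\sum_\lambda(-t)^{|\lambda|}s_\lambda\otimes s_{\lambda'}.
\]
By \cite[I.3, Example 2]{mac95}, the homomorphism $p_k\mapsto(1-q^k)^{-1}$ sends $s_\lambda$ to $q^{n(\lambda)}\prod_{\square}(1-q^{h(\square)})^{-1}$, where $n(\lambda)=\sum_i(i-1)\lambda_i$. Take $q=s^{\mp2}$, and use $\pm1/\{k\}=s^{\mp k}/(1-q^k)$ together with $\sum_\square\big(h(\square)-\ct(\square)\big)=2n(\lambda)+|\lambda|$. It follows that
\[
p_k\mapsto\pm\frac1{\{k\}}\qquad\text{sends}\qquad s_\lambda\mapsto(\pm1)^{|\lambda|}\prod_{\square\in\lambda}\frac{s^{\pm\ct(\square)}}{\{h(\square)\}}.
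\]
Applying this homomorphism to the second tensor factor in the first Cauchy identity gives (d).

\subsection{Gluing}
For a partition $\mu$ with $\ell(\mu)$ parts, of which $m_k$ equal $k$, put $P_\mu=\prod_iP_{\mu_i}$, $\{\mu\}=\prod_i\{\mu_i\}$, and $\zeta_\mu=\prod_kk^{m_k}m_k!$. Expanding \eqref{eq:bps} yields
\[
\Psi^{\epsilon(g,l)}(t)=\sum_\mu\zeta_\mu^{-1}\,\epsilon^{\ell(\mu)}\,t^{|\mu|}\,\{\mu\}^{2g+l-2}\,P_\mu^{\otimes l}.
\]
The form $\sum_\lambda W_\lambda^*\otimes W_\lambda^*$ is the Hall inner product, so its value on $P_\mu\otimes P_\nu$ is $\zeta_\mu\delta_{\mu\nu}$ \cite[I.4]{mac95}. This gives the first formula in (c), because
\[(2g_1+l_1-2)+(2g_2+l_2-2)=2(g_1+g_2)+(l_1+l_2-2)-2.\]
From $s_{(n)}=\sum_{|\mu|=n}\zeta_\mu^{-1}p_\mu$ we get $W_{(n)}^*(P_\mu)=\delta_{n,|\mu|}$. This gives the second formula, because $2g+l-2$ does not change under $(g,l)\mapsto(g+1,l-2)$. Theorem \ref{thm:bps} is proved. \qed

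\section{Multicover disk crossings}\label{sec:crossing}

\begin{proof}[Proof of Theorem \ref{thm:pentagon}]
Consider
\[
Z=Q_y(v)^{-1}\,Q_x(u)\,Q_y(v)\,Q_x(u)^{-1}=\sum_{i,j\geq0}Z_{i,j}\,u^iv^j .
\]
Grouping the first three factors, we have
\[
Z=\Big(\sum_{n\geq0}u^n\;Q_y(v)^{-1}\,(Q_n)_x\,Q_y(v)\Big)\,Q_x(u)^{-1}.
\]
By Proposition \ref{prop:strands}, the sum equals $Q_w(uv)$ plus terms $u^iv^j$ with $i>j$. The factor $Q_x(u)^{-1}$ is a series in $u$ with constant term $1$, so $Z$ also equals $Q_w(uv)$ plus terms with $i>j$.

Grouping the last three factors instead, we have
\[
Z=Q_y(v)^{-1}\,\Big(\sum_{n\geq0}v^n\;Q_x(u)\,(Q_n)_y\,Q_x(u)^{-1}\Big).
\]
By Proposition \ref{prop:strands}, this sum contains only terms with $i\leq j$, and the factor $Q_y(v)^{-1}$ can only increase $j$. So $Z_{i,j}=0$ for $i>j$. Hence $Z=Q_w(uv)$, which is \eqref{eq:pentagon}.
\end{proof}

\begin{rmk}\label{rmk:dictionary}
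In \cite[Theorem 5.1]{nak24}, $\Sigma$ is a torus with a disk removed, $x$ is the horizontal curve, $y$ is the vertical curve, and $w$ is the glued curve. Replacing $(u,v)$ by $(-u,-v)$ in \eqref{eq:pentagon} gives
\[
\Psi^{-(0,1)}_x(u)\,\Psi^{-(0,1)}_y(v)=\Psi^{-(0,1)}_y(v)\;Q_w(uv)\;\Psi^{-(0,1)}_x(u).
\]
The full twist $F$ of the solid torus acts by $F(W_\lambda)=a^{|\lambda|}s^{2\sum_\square\ct(\square)}W_\lambda$ \cite{am98}. So Theorem \ref{thm:bps}(d) shows that
\[
Q(t)=\sum_\lambda t^{|\lambda|}\,W_\lambda\prod_{\square\in\lambda}\frac{s^{-\ct(\square)}}{\{h(\square)\}}=F^{-1}\big(\Psi^{(0,1)}(at)\big),
\]
which is the decoration of the glued curve in \cite{nak24}. Finally, the coefficient of $u^iv^j$ on either side consists of links in the homology class $i[x]+j[y]$. The variables thus only record the grading, and omitting them gives the identity in the completed skein as it is stated there.
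\end{rmk}

\end{document}
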